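\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\dd{\mathrm d}\def\e{\mathrm e}
\def\oX{\overline X}\def\uX{\underline X}\def\oG{\overline G}\def\uG{\underline G}
\def\wh{\widehat}\def\LT{\mathcal L}\def\EE{\mathcal E}\def\ind{\mathbf 1}
\def\mm{\mathbf m}\def\nn{\mathbf n}\def\eps{\varepsilon}

\begin{document}
\title{On the drawdown of L\'evy processes with jumps of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_a$ be the first time that a L\'evy process $X$ falls more than $a$ below its running supremum. For jumps of one sign, Mijatovi\'c and Pistorius found the joint law of $\tau_a$, the time of the last supremum, the supremum, the infimum, the undershoot and the overshoot. We find this law, jointly with the largest rally before $\tau_a$, for every L\'evy process with non-monotone paths. It is expressed through the L\'evy measure and two scalar functions, the Laplace transforms of the times of upward and downward exit from an interval. The level $a$ may also depend on the running supremum. As applications we obtain the probability that a drawdown precedes a rally, for all sizes of both, and closed formulas for stable processes.
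\end{abstract}
\maketitle

\section{Introduction}

The \emph{drawdown} of a process $X$ is its distance $Y=\oX-X$ from its running supremum, and its \emph{rally} is its distance $\wh Y=X-\uX$ from its running infimum. Let $\tau_a$ be the first time that $Y$ exceeds $a>0$. We determine, for a general L\'evy process $X$, the law of
\begin{equation}\label{vec}
\big(\tau_a,\ \oG_{\tau_a},\ \oX_{\tau_a},\ \uX_{\tau_a},\ a-Y_{\tau_a-},\ Y_{\tau_a}-a,\ R\big),\qquad R=\sup_{t\le\tau_a}\wh Y_t,
\end{equation}
where $\oG_{\tau_a}$ is the time of the last supremum before $\tau_a$.

The pair $(\tau_a,\oX_{\tau_a})$ was studied by Taylor \cite{Ta} for Brownian motion and by Lehoczky \cite{Le} for diffusions. For completely asymmetric L\'evy processes, Mijatovi\'c and Pistorius \cite{MP}, following \cite{AKP,Pi}, expressed the law of the first six components of \eqref{vec} through scale functions, and left the law of $R$ open. Later work on spectrally negative processes includes that of Li, Vu and Zhou \cite{LVZ}, where the level depends on the supremum. Vardar Acar and Akdo\u gan \cite{VA} found the joint law of the maximal drawdown and the maximal rally at an exponential time, assuming unbounded variation and a $C^2$ scale function.

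With jumps of both signs there is no scale function. Baurdoux \cite{Ba} obtained the resolvent of the killed reflected process from the resolvent of $X$ killed outside an interval; see \cite{Ky,KW} for the stable case. Landriault, Li and Zhang \cite{LLZ} expressed the law of $(\tau_a,\oX_{\tau_a},Y_{\tau_a})$ through limits of joint laws of exit times and overshoots. They assume that these limits exist, and their main hypothesis forces $X$ to creep upwards. The closest work is that of Fourati \cite{F1}. For every L\'evy process she factorises the law of $(\oG_{\tau_a},\oX_{\tau_a},\tau_a,Y_{\tau_a})$, and the law at the first passage of the range $\oX-\uX$. She characterises the factors as the solution of a matrix Riemann--Hilbert problem. That problem is treated for stable and spectrally negative processes in \cite{F1}, and for upward jumps with rational transform in \cite{F2}.

Theorem~\ref{T1} below evaluates these factors for every L\'evy process, and gives the law of the whole vector \eqref{vec}. Besides the L\'evy measure, its only inputs are the Laplace transforms $\phi_\pm$ of the \emph{times} of upward and downward exit from an interval. These take the place of the scale functions $W^{(q)}$ and $Z^{(q)}$. No overshoot law has to be supplied and no regularity is assumed. Theorem~\ref{T2} allows the level to be any Borel function of the supremum that is bounded away from zero. For general $X$ the functions $\phi_\pm$ are known as geometrically convergent series \cite{KK}, and we do not obtain a closed form. A closed form for the law of \eqref{vec} would give one for $\phi_\pm$; see \eqref{converse}.

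The proofs combine splitting at the extrema with two ideas from the theory of cumulative sum tests \cite{Pa,Si}. One is to approximate a reflected process by repeated exits from an interval. The other is to restart the process when its range first exceeds $a$. The step that makes the law explicit is a pair of linear relations, \eqref{linear}, between $\phi_\pm$ and the unknown factors.

Section~\ref{S2} fixes the notation and Section~\ref{S3} states the two theorems. Section~\ref{S4} applies them to drawdowns and rallies, and Section~\ref{S5} contains their proofs.

\section{Preliminaries}\label{S2}

Let $X$ be a L\'evy process with $X_0=X_{0-}=0$ and L\'evy measure $\Lambda$. We assume only that neither $X$ nor $-X$ is a subordinator. Compound Poisson processes are allowed. We write $\eta_q$ for an independent exponential time of rate $q$. For a measure $\mu$ we write $|\mu|$ for its mass and $\LT\mu(\theta)=\int\e^{-\theta x}\mu(\dd x)$. The times
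$$\tau_a=\inf\{t:Y_t>a\},\qquad \wh\tau_a=\inf\{t:\wh Y_t>a\}$$
are a.s.\ positive and finite. Put
$$\oG_t=\sup\{s\le t:X_s\vee X_{s-}=\oX_t\},\qquad \uG_t=\inf\{s\le t:X_s\wedge X_{s-}=\uX_t\}.$$
We use the last supremum and the first infimum, as in \cite{F1}, because time reversal exchanges them. Quasi-left-continuity \cite[Chapter I]{Be} gives, for $y>0$,
\begin{equation}\label{qlc}
X_{T^*_y}\ge y\quad\text{a.s.\ on }\{T_y^*<\infty\},\qquad\text{where }T^*_y=\inf\{t:\oX_t\ge y\}.
\end{equation}

Let $T_y^+=\inf\{t:X_t>y\}$ and $T^-_{-x}=\inf\{t:X_t<-x\}$. For $q>0$ the \emph{exit functions} of the interval $[-x,y]$ are
$$\phi^{(q)}_+(x,y)=\E\big[\e^{-qT_y^+};T_y^+<T_{-x}^-\big],\qquad
\phi^{(q)}_-(x,y)=\E\big[\e^{-qT_{-x}^-};T_{-x}^-<T_y^+\big],$$
where $y=\infty$ is allowed. We omit the superscript $(q)$ when the rate is clear.

We recall how $\phi_\pm$ are computed from the Wiener--Hopf factors; this is not needed in the proofs. The kernel $K(y,\dd w)=\E[\e^{-qT_y^+};X_{T_y^+}-y\in\dd w]$ is determined by the Pecherskii--Rogozin identity
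$$\int_0^\infty\e^{-sy}\,\LT K(y,\cdot)(\theta)\,\dd y=\frac1{s-\theta}\Big(1-\frac{\E\exp(-s\oX_{\eta_q})}{\E\exp(-\theta\oX_{\eta_q})}\Big).$$
Let $\wh K$ be the same kernel for $-X$. With $a=x+y$, put $P(w,\cdot)=K(a+w,\cdot)$ and $\wh P(w,\cdot)=\wh K(a+w,\cdot)$. Kadankov and Kadankova \cite{KK} showed that
$$\phi_+(x,y)=\sum_{n\ge0}\big(K(y,\cdot)-\wh K(x,\cdot)P\big)(\wh PP)^n1,$$
and symmetrically for $\phi_-$. The terms decay geometrically, with ratio at most $\P(\oX_{\eta_q}>a)\P(\uX_{\eta_q}<-a)<1$.

\section{Reflected L\'evy processes}\label{S3}

\subsection{The scale measures}\label{defs}
Fix $a,q>0$. Define four numbers, each a function of $(a,q)$, by
\begin{gather}
k=\lim_{x\downarrow0}\frac{\phi_-(a,x)}{1-\phi_+(a,x)},\qquad
\wh k=\lim_{x\downarrow0}\frac{\phi_+(x,a)}{1-\phi_-(x,a)},\label{k}\\
\wh\lambda=\lim_{x\downarrow0}\frac{1-\phi_-^{(q)}(x,a)}{1-\phi_-^{(1)}(x,\infty)},\qquad
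\lambda=\frac{q}{(1-k\wh k)\wh\lambda}.\label{lam}
\end{gather}
These limits play the role of the right derivative of the scale function in \cite{MP}. The \emph{scale measures} $V_a=V_a^{(q)}$ and $\wh V_a=\wh V_a^{(q)}$ on $[0,a]$ are given by
\begin{equation}\label{V}
\begin{aligned}
V_a[0,x]&=\frac\lambda q\big(1-\phi_-(x,a-x)-k\,\phi_+(x,a-x)\big),\\
\wh V_a[0,x]&=\frac{\wh\lambda}q\big(1-\phi_+(a-x,x)-\wh k\,\phi_-(a-x,x)\big).
\end{aligned}
\end{equation}

The remaining objects are built from these and $\Lambda$. On $[0,a]\times[0,\infty)$ put
\begin{equation}\label{N}
\begin{aligned}
N_a(\dd y,\dd h)&=V_a(\dd y)\Lambda(y-a-\dd h)\ind_{\{h>0\}}+\Delta\,\delta_a(\dd y)\delta_0(\dd h),\\
\wh N_a(\dd y,\dd h)&=\wh V_a(\dd y)\Lambda(a-y+\dd h)\ind_{\{h>0\}}+\wh\Delta\,\delta_a(\dd y)\delta_0(\dd h).
\end{aligned}
\end{equation}
The atoms $\Delta,\wh\Delta$ account for creeping, and are fixed by $|N_a|=k\lambda$ and $|\wh N_a|=\wh k\wh\lambda$. Let $C_a$ and $\wh C_a$ be the $h$-marginals of $N_a$ and $\wh N_a$. Define measures $U_a,\wh U_a$ on $[0,\infty)$ by
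\begin{equation}\label{U}
\LT U_a(\theta)=\frac{\LT\wh V_a(\theta)}{1-\e^{-a\theta}\LT V_a(-\theta)\LT\wh C_a(\theta)},\qquad
\LT\wh U_a(\theta)=\frac{\LT V_a(\theta)}{1-\e^{-a\theta}\LT\wh V_a(-\theta)\LT C_a(\theta)},
\end{equation}
and put
$$M_a=\delta_a*\wh C_a*U_a,\qquad \wh M_a=\delta_a*C_a*\wh U_a.$$
For $0<b<a$, let $N_{a,b}$ be given by the first line of \eqref{N} with $V_a$ replaced by
\begin{equation}\label{Vab}
V_{a,b}(\dd y)=V_b(\dd y)+\int_{[b,a]}\wh M_b(\dd z)\,\wh V_b(z-\dd y),
\end{equation}
and with the atom fixed by $|N_{a,b}|=\wh\lambda(b,q)\wh M_b(a,\infty)$. For $b\ge a$ put $N_{a,b}=N_a$.

\subsection{The sextuple law and the largest rally}
For $p,q>0$ write $\EE_t=\exp(-p\oG_t-q(t-\oG_t))$.

\begin{theorem}\label{T1}
The limits in \eqref{k} and \eqref{lam} exist, with $k=\E\e^{-q\tau_a}$, $\wh k=\E\e^{-q\wh\tau_a}$ and $0<\lambda,\wh\lambda<\infty$. The formulas of Section~\ref{defs} define finite positive measures. Let $\tau=\tau_a$ and $B=\{Y_{\tau-}\in\dd y,\ Y_\tau-a\in\dd h\}$. Then, for $z\ge0$,
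\begin{multline}\label{six}
\E\big[\EE_\tau;\ \uX_\tau\ge-z,\ \oX_\tau\in\dd v,\ B\big]\\
=\ind_{\{a+h-v\le z\}}\Big(\wh V_a^{(p)}(\dd v)+\int_{[0,z]}V_a^{(p)}(\dd w)M_a^{(p)}(w+\dd v)\Big)N_a^{(q)}(\dd y,\dd h).
\end{multline}
Moreover, for $0<b\le a$ and $r>a$,
\begin{align}
\E\big[\EE_\tau;\ R\le b,\ \oX_\tau\in\dd v,\ B\big]&=\wh V_b^{(p)}(\dd v)\,N_{a,b}^{(q)}(\dd y,\dd h),\label{small}\\
\E\big[\EE_\tau;\ R\in\dd r,\ -\uX_{\tau-}\in\dd w,\ B\big]&=V_a^{(p)}(\dd w)\,M_a^{(p)}(\dd r)\,N_a^{(q)}(\dd y,\dd h).\label{large}
\end{align}
On $\{R>a\}$ we have $\oX_\tau=R+\uX_{\tau-}$, and always $\uX_\tau=\oX_\tau-(Y_\tau\vee R)$. Hence \eqref{small} and \eqref{large} determine the law of \eqref{vec}.
\end{theorem}

\begin{remarks}
(i) The proof shows that $V_a,N_{a,b},U_a,M_a$ and their hatted versions increase as the rate decreases to $0$. The identities hold for $p=0$ or $q=0$ with the limiting measures.

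(ii) Let $X$ be spectrally negative, with scale functions $W=W^{(q)}$ and $Z=Z^{(q)}$. Then $\phi_+(x,y)=W(x)/W(x+y)$ and $\phi_-(x,y)=Z(x)-Z(x+y)\phi_+(x,y)$. Up to a normalising constant that cancels from the theorem, one finds $\lambda=W'_+(a)/W(a)$ and
\begin{gather*}
V_a(\dd y)=W(\dd y)-\lambda W(y)\dd y,\qquad \wh V_a(\dd y)=\frac{W(a-y)}{W(a)}\dd y,\\
\wh C_a=\delta_0/W(a),\qquad U_a(\dd v)=\e^{-\lambda v}\dd v.
\end{gather*}
Since $\e^{-\lambda w}V_a(\dd w)=\dd(\e^{-\lambda w}W(w))$, the bracket in \eqref{six} equals $\e^{-\lambda(v+z-a)}W(z)\dd v/W(a)$, taken at rate $p$, for $z\le a$ and $v\ge a-z$. This recovers \cite[Theorem 1]{MP}.

(iii) Conversely, the law of \eqref{vec} determines the exit functions. For $0\le x\le a$, the strong Markov property at $T^+_{a-x}$ gives
\begin{equation}\label{converse}
\phi_+(x,a-x)\,\E\e^{-q\tau}=\E\big[\e^{-q\tau};\ \uX_{\tau-}\ge-x,\ \oX_\tau>a-x\big].
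\end{equation}
The event on the right is $\{R\le a,\oX_\tau>a-x\}\cup\{R>a,\oX_\tau-R\ge-x\}$, so it is determined by \eqref{vec}. The function $\phi_-$ is recovered in the same way from \eqref{linear}. If $0<x<a$ and $\Lambda(-\infty,-a)>0$, the condition on $\oX_\tau$ in \eqref{converse} cannot be dropped, because a large jump may occur before $X$ leaves $[-x,a-x]$. The formula for $\uX_{\tau-}$ in Corollary~2 of the arXiv version of \cite{MP} needs this condition added.

(iv) Up to conventions at the level $a$, the transforms of $\wh V_a,V_a,\wh C_a,C_a$ and the reciprocal transforms of $U_a,\wh U_a$ are the six functions of \cite{F1}. The relations \eqref{U} are her determinant identities, and \eqref{occ} and \eqref{exit} below, without the undershoot, are in \cite[Section 3]{F1}. We reprove them with our conventions. To our knowledge the evaluation \eqref{V} and the identities \eqref{six}--\eqref{large} are new in this generality.
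\end{remarks}

\subsection{Levels that depend on the supremum}
Call a Borel function $\xi:[0,\infty)\to(0,\infty)$ with $\inf\xi>0$ a \emph{boundary}, and put $\tau_\xi=\inf\{t:Y_t>\xi(\oX_t)\}$. For $\tau=\tau_\xi<\infty$ let
$$I=0\wedge\inf_{s<\oG_\tau}X_s,\qquad R'=\sup_{\oG_\tau\le s\le t\le\tau}(X_t-X_s).$$
These are the infimum before the last supremum and the largest rally after it. They determine the overall infimum and the largest rally, since
\begin{equation}\label{RR}
\uX_\tau=I\wedge X_\tau,\qquad \sup_{t\le\tau}\wh Y_t=(\oX_\tau-I)\vee R'.
\end{equation}

Fix a rate $p>0$. For $a\le b$ let $D_{a,b}$ be the measure with Laplace transform $1/\LT U_a-1/\LT U_b$. Given a boundary $\xi$, choose $0<a\le\inf\xi$ and put
\begin{equation}\label{series}
U^{(p)}_\xi=\sum_{n\ge0}\mu_n,\qquad \mu_0=U_a,\qquad \mu_{n+1}=\int\mu_n(\dd v)\,\delta_v*D_{a,\xi(v)}*U_a.
\end{equation}

\begin{theorem}\label{T2}
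Each $D_{a,b}$ is a finite positive measure, $|\mu_n|\le k(a,p)^n/\lambda(a,p)$, and $U^{(p)}_\xi$ does not depend on the choice of $a$. Let $\tau=\tau_\xi$, let $z,b\in(0,\infty]$, and put $\xi_z(v)=\xi(v)\wedge(z+v)$. Then
\begin{multline*}
\E\big[\EE_\tau;\ \tau<\infty,\ I\ge-z,\ R'\le b,\ \oX_\tau\in\dd v,\ Y_{\tau-}\in\dd y,\ Y_\tau-\xi(v)\in\dd h\big]\\
=U^{(p)}_{\xi_z}(\dd v)\,N^{(q)}_{\xi(v),b}(\dd y,\dd h).
\end{multline*}
\end{theorem}

\begin{remark}
For spectrally negative $X$ we have $D_{a,b}=(\lambda(a,p)-\lambda(b,p))\delta_0$. The series then sums to $\exp(-\int_0^v\lambda(\xi(s),p)\dd s)\,\dd v$, the exponential factor that appears in \cite{LVZ}.
\end{remark}

\section{Application: drawdowns and rallies in exponential L\'evy models}\label{S4}

Suppose that a price is modelled by $S_0\e^{X_t}$. Then $\tau_a$ is the first time that it has lost more than the fraction $1-\e^{-a}$ of its peak value, and $\wh\tau_b$ is the first time that it exceeds $\e^b$ times its lowest value.

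\subsection{Probability of a drawdown preceding a rally}
The event $\{\eta_q<\tau_a\wedge\wh\tau_b\}$ says that, up to time $\eta_q$, the maximal drawdown is at most $a$ and the maximal rally is at most $b$. The next result thus also gives the joint law of these two maxima.

\begin{cor}\label{C3}
Let $q>0$. If $b<a$, put $\pi=\wh\lambda(b,q)|\wh V_b|\wh M_b(a,\infty)$. Then
$$\E[\e^{-q\tau_a};\tau_a<\wh\tau_b]=\pi,\qquad \P(\eta_q<\tau_a\wedge\wh\tau_b)=(1-\wh k(b,q))(1-\pi).$$
If $b\ge a$, put $\wh\pi=\lambda(a,q)|V_a|M_a(b,\infty)$. Then
$$\E[\e^{-q\tau_a};\tau_a<\wh\tau_b]=k(a,q)(1-\wh\pi),\qquad \P(\eta_q<\tau_a\wedge\wh\tau_b)=(1-k(a,q))(1-\wh\pi).$$
\end{cor}

\begin{proof}
We use the pathwise facts in Step (1) of Section~\ref{P1}. In particular $\{\tau_a<\wh\tau_b\}=\{R\le b\}$, so the first formula in each line follows by integrating \eqref{small} or \eqref{large}. If $b<a$, then $\wh Y_{\tau_a}=0$ on $\{\tau_a<\wh\tau_b\}$, and the strong Markov property gives $\P(\tau_a<\eta_q<\wh\tau_b)=\pi(1-\wh k(b,q))$. If $b\ge a$, then $Y_{\wh\tau_b}=0$ on $\{\wh\tau_b<\tau_a\}$. Restarting at $\wh\tau_b$ shows first that $\E[\e^{-q\wh\tau_b};\wh\tau_b<\tau_a]=\wh\pi$, and then that $\P(\wh\tau_b<\eta_q<\tau_a)=\wh\pi(1-k(a,q))$.
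\end{proof}

\begin{remark}
For spectrally negative $X$, with $\lambda=W'_+(a)/W(a)$,
$$\wh\pi=\Big(1-\frac{\lambda}{W(a)}\int_0^aW(y)\dd y\Big)\e^{-\lambda(b-a)}.$$
This is the case $b>a$ left open after Lemma~6 of \cite{MP}. The smoothness assumed in \cite{VA} is not needed.
\end{remark}

\subsection{Example: stable processes}
Let $X$ be strictly $\alpha$-stable with jumps of both signs, and symmetric if $\alpha=1$. Put $\rho=\P(X_1>0)$, $\wh\rho=1-\rho$, $\beta=\alpha\rho$, $\wh\beta=\alpha\wh\rho$, and
$$J_n(\theta)=\int_0^\infty\e^{-s}s^{\wh\beta+n-1}(\theta+s)^{\beta-n}\dd s,\qquad n=0,1.$$
Let $\chi\ge1$ be a random variable with $\E\e^{-\theta\chi}=\e^{-\theta}J_1(\theta)/J_0(\theta)$, and define $\wh\chi$ by exchanging $\beta$ and $\wh\beta$. By scaling it suffices to consider $\tau=\tau_1$.

\begin{cor}\label{C4}
\emph{(i)} The pair $(Y_{\tau-},Y_\tau-1)$ is independent of $(\oX_\tau,I)$ and has density
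$$\frac{\alpha\sin(\pi\wh\beta)}{\pi}\,y^{\wh\beta-1}(1-y)^\beta(1+h-y)^{-\alpha-1},\qquad 0<y<1,\ h>0.$$
\emph{(ii)} We have $\P(R\le1)=\wh\rho$ and $\E\e^{-\theta\oX_\tau}=\Gamma(\alpha)/J_0(\theta)$. Given $R\le1$, the law of $\oX_\tau$ is $\mathrm{Beta}(\beta,\wh\beta+1)$. Given $R>1$, the variables $-I$ and $R=\oX_\tau-I$ are independent, with the laws of $\mathrm{Beta}(\wh\beta,\beta+1)$ and $\chi$.

\noindent\emph{(iii)} The probability $\P(\tau_a<\wh\tau_b)$ equals $1-\rho\,\P(\chi>b/a)$ if $b\ge a$, and $\wh\rho\,\P(\wh\chi>a/b)$ if $b\le a$.
\end{cor}

The density in (i) is known \cite{Ky,KW}, and the stable case of the factors behind (ii) is treated in \cite[Section 9]{F1}. The corollary adds the joint law with $I$ and $R$, and (iii) for $a\ne b$.

\begin{proof}
All measures are taken at rate $0$. Normalise time so that $\Lambda$ has density $\Gamma(\alpha+1)\pi^{-1}\sin(\pi\wh\beta)|x|^{-\alpha-1}$ on $x<0$, and the same with $\beta$ on $x>0$. Kyprianou and Watson \cite{KW} showed that $\wh Y$, started at $0$ and killed at $\wh\tau_1$, has potential density $y^{\beta-1}(1-y)^{\wh\beta}/\Gamma(\alpha)$. By Lemma~\ref{L5}(a) this potential is $|\wh U_1|\wh V_1$, and symmetrically for $Y$. So $\wh V_1$ and $V_1$ are multiples of the two Beta laws in (ii), and the density in (i) is the jump part of $|U_1|N_1$. Euler's integral gives
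$$\int_0^1y^{\wh\beta-1}(1-y)^\beta(1+h-y)^{-\alpha-1}\dd y=\mathrm B(\wh\beta,\beta+1)\,h^{-\wh\beta}(1+h)^{-\beta-1}.$$
Hence the density has mass one and there is no creeping. Independence follows from Lemma~\ref{L5}(b), which proves (i).

By \eqref{exit}, its mirror image and \eqref{mass},
$$\frac{\P(R\le1)}{\P(R>1)}=\frac{|\wh V_1|/|U_1|}{|V_1|/|\wh U_1|}=\frac{\mathrm B(\beta,\wh\beta+1)}{\mathrm B(\wh\beta,\beta+1)}=\frac{\wh\rho}{\rho}.$$
Put $F_n(\theta)={}_1F_1(\wh\beta+n;\alpha+1;\theta)$. In terms of Tricomi's function, $J_n(\theta)=\Gamma(\wh\beta+n)\theta^\alpha\,\mathsf U(\wh\beta+n,\alpha+1,\theta)$. We use the integral representations and Kummer's transformations in \cite[\S\S13.2--13.4]{DLMF}. After normalisation to mass one, they give the values $\e^{-\theta}F_1$, $F_0$ and $J_1/\Gamma(\alpha)$ for $\LT\wh V_1(\theta)$, $\LT V_1(-\theta)$ and $\LT\wh C_1(\theta)$. The Wronskian of ${}_1F_1$ and $\mathsf U$ at the parameters $(\wh\beta,\alpha+1)$, with the derivatives written as contiguous functions, reads
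$$\rho F_0J_1+\wh\rho F_1J_0=\Gamma(\alpha)\e^\theta.$$
Therefore \eqref{U} yields
$$\E\e^{-\theta\oX_\tau}=\frac{\wh\rho\,\e^{-\theta}F_1}{1-\rho\,\e^{-\theta}F_0J_1/\Gamma(\alpha)}=\frac{\Gamma(\alpha)}{J_0},$$
and $M_1/|M_1|$ has transform $\e^{-\theta}J_1/J_0$. Now (ii) follows from \eqref{small} and \eqref{large}. Part (iii) follows from (ii) and scaling, applied to $X$ if $b\ge a$ and to $-X$ if $b\le a$.
\end{proof}

\section{Proofs}\label{S5}

\subsection{Splitting at the extrema}
Cut the path on $[0,t]$ into
$$\omega_t^-=\big(\oG_t,\ \oX_t,\ (X_s)_{s<\oG_t}\big),\qquad \omega_t^+=(Y_{\oG_t+s})_{0\le s\le t-\oG_t}.$$
For a first part, write $G$ and $S$ for its first two coordinates and $r=S-0\wedge\inf_{s<G}X_s$ for its range. Let $A_\xi$ be the set of first parts with $Y_s\le\xi(\oX_s)$ for all $s<G$. For a second part $\eps$, write $\zeta$ for its length and $\overline\eps$ for its supremum, and put $\eps(0-)=0$. Define $\wh\omega^\mp_t$ in the same way from $-X$ and $\uG_t$. The \emph{mirror image} of a statement is the statement for $-X$ and $\uG$, with hats exchanged.

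Let $\eta=\eta_1$. We use two standard facts \cite[Lemmas VI.6 and II.2]{Be}: the parts $\omega^-_\eta$ and $\omega^+_\eta$ are independent, and $(X_\eta-X_{(\eta-s)-})_{s\le\eta}$ has the law of $(X_s)_{s\le\eta}$. This reversal maps the last supremum to the first infimum. So $\wh\omega^-_\eta$ and $\wh\omega^+_\eta$ are independent too, and
\begin{equation}\label{dual}
(G,S,r)(\omega_\eta^-)\overset d=(\zeta,\eps(\zeta),\overline\eps)(\wh\omega_\eta^+),\qquad
(G,S,r)(\wh\omega_\eta^-)\overset d=(\zeta,\eps(\zeta),\overline\eps)(\omega_\eta^+).
\end{equation}
For measurable $F,H\ge0$ put $\mm(F)=\E[(\e^GF)(\omega_\eta^-)]$ and $\nn(H)=\E[(\e^\zeta H)(\omega^+_\eta)]$. Since $\eta=G+\zeta$,
\begin{equation}\label{split}
\int_0^\infty\E[F(\omega_t^-)H(\omega_t^+)]\,\dd t=\mm(F)\,\nn(H).
\end{equation}
Let $g(y)=\P(\oX_\eta<y)$, which is positive for $y>0$. With $\eps=\omega_\eta^+$ and $T_a=\inf\{s:\eps(s)>a\}$, put
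$$\nn_a(H)=\E\big[\e^{T_a}H(\eps|_{[0,T_a]})/g(\eps(T_a));\ \overline\eps>a\big].$$
Define $\wh\mm,\wh\nn,\wh\nn_a$ by mirror image, with $\wh g(y)=\P(-\uX_\eta\le y)$.

\begin{lem}\label{L5}
For any boundary $\xi$ and $\tau=\tau_\xi$, the following identities and their mirror images hold:
\begin{align*}
\emph{(a)}\quad&\E\int_0^\tau F(\omega_t^-)H(\omega_t^+)\,\dd t=\mm\big(F\ind_{A_\xi}\,\nn(H;\overline\eps\le\xi(S))\big),\\
\emph{(b)}\quad&\E[F(\omega_\tau^-)H(\omega_\tau^+);\tau<\infty]=\mm\big(F\ind_{A_\xi}\,\nn_{\xi(S)}(H)\big).
\end{align*}
\end{lem}

\begin{proof}
For $t\ne\tau$, we have $t<\tau$ if and only if $\omega_t^-\in A_\xi$ and $\omega^+_t$ does not exceed $\xi(\oX_t)$. So (a) follows from \eqref{split}.

For (b), let $E=\{\tau<\eta,\ \oG_\eta=\oG_\tau\}$. On $\{\tau<\infty\}$ we have $Y_\tau>0$, and the strong Markov property gives $\P(E\mid\mathcal F_\tau)=\e^{-\tau}g(Y_\tau)$. The left side of (b) is therefore
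$$\E\big[F(\omega_\tau^-)H(\omega_\tau^+)\,\e^\tau/g(Y_\tau);\ E\big].$$
Up to the null set $\{\tau=\eta\}$, the event $E$ says that $\omega_\eta^-\in A_\xi$ and that $\eps=\omega_\eta^+$ exceeds $\xi(S)$. On $E$ we have $\omega_\tau^-=\omega_\eta^-$, $\tau=G+T_{\xi(S)}$ and $\omega_\tau^+=\eps|_{[0,T_{\xi(S)}]}$. Independence of the two parts gives (b). In the mirror image, the first infimum is unchanged exactly when $X$ does not go strictly below it. This is the reason for the weak inequality in $\wh g$.
\end{proof}

From now on the symbols of Section~\ref{S3} denote the following objects and their mirror images:
\begin{gather*}
V_a^{(q)}=\nn(\e^{-q\zeta};\ \eps(\zeta)\in\cdot\,,\ \overline\eps\le a),\qquad U^{(q)}_\xi=\mm(\e^{-qG};\ S\in\cdot\,,\ A_\xi),\\
N_a^{(q)}(\dd y,\dd h)=\nn_a(\e^{-q\zeta};\ \eps(\zeta-)\in\dd y,\ \eps(\zeta)-a\in\dd h),\\
k=\E\e^{-q\tau_a},\qquad\lambda=1/|U_a^{(q)}|.
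\end{gather*}
We shall show that they satisfy the formulas by which they were introduced. By \eqref{dual},
\begin{equation}\label{Vdual}
\wh V_a^{(q)}=\mm(\e^{-qG};\ S\in\cdot\,,\ r\le a),\qquad V_a^{(q)}=\wh\mm(\e^{-qG};\ S\in\cdot\,,\ r\le a).
\end{equation}
Lemma~\ref{L5} gives $q|U_a||V_a|=1-k$ and $|U_a||N_a|=k$, where $0<k<1$. Hence these masses are positive and finite, and
\begin{equation}\label{mass}
q|V_a|=(1-k)\lambda,\quad |N_a|=k\lambda,\qquad q|\wh V_a|=(1-\wh k)\wh\lambda,\quad |\wh N_a|=\wh k\wh\lambda.
\end{equation}

\subsection{Proof of Theorem~\ref{T1}}\label{P1}
Write $\tau=\tau_a$, $\sigma=\tau_a\wedge\wh\tau_a$ and $\overline Y_t=\sup_{s\le t}Y_s$.

\smallskip
\emph{Step (1): the first passage of the range.}
As observed in \cite{HV}, the range $\oX_t-\uX_t=Y_t+\wh Y_t$ is the larger of the running suprema of $Y$ and $\wh Y$. Since $\overline Y_\tau=Y_\tau\ge a$, it follows that
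\begin{equation}\label{path}
\oX_\tau-\uX_\tau=Y_\tau\vee R,\qquad \wh Y_\tau=(R-Y_\tau)^+.
\end{equation}
If $R\le b$, then $\wh Y_\tau<b$, so $\wh\tau_b>\tau$ by right-continuity. If $R>b$, then $\wh Y_\tau<R$, so $\wh\tau_b<\tau$. Thus $\tau_a\ne\wh\tau_b$ and $\{R\le b\}=\{\tau_a<\wh\tau_b\}$. If $b\le a$, then $\wh Y_\tau=0$ on this event. By symmetry, $Y_{\wh\tau_b}=0$ on $\{\wh\tau_b<\tau_a\}$ if $b\ge a$.

We have $R'\le a$, so \eqref{RR} gives $\{\tau_a<\wh\tau_a\}=\{r(\omega^-_\tau)\le a\}$. The range on $[0,t]$ is $r(\omega_t^-)\vee\overline\eps(\omega_t^+)$, and $r\le a$ implies $A_a$. Hence \eqref{split}, Lemma~\ref{L5}(b) and \eqref{Vdual} give
\begin{align}
\E\int_0^\sigma\EE_t\ind_{\{\oX_t\in\dd v,\,Y_t\in\dd y\}}\dd t&=\wh V_a^{(p)}(\dd v)V_a^{(q)}(\dd y),\label{occ}\\
\E\big[\EE_\tau;\ \tau_a<\wh\tau_a,\ \oX_\tau\in\dd v,\ B\big]&=\wh V_a^{(p)}(\dd v)N_a^{(q)}(\dd y,\dd h).\label{exit}
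\end{align}
The mirror images hold as well. Identity \eqref{exit} is \eqref{small} for $b=a$.

\smallskip
\emph{Step (2): the final jump and creeping.}
If $X$ jumps down at time $t$, then $\oX_t$ and $\oG_t$ have the values that they would have without the jump. If a jump at a time $t\le\tau\wedge\wh\tau_b$ takes $Y$ above $a$, then $R\le b$, so $t=\tau<\wh\tau_b$. The compensation formula therefore gives, for $h>0$ and $b\in(0,\infty]$,
\begin{equation}\label{comp}
\E\big[\EE_\tau;\ \tau<\wh\tau_b,\ \oX_\tau\in\dd v,\ B\big]
=\E\Big[\int_0^{\tau\wedge\wh\tau_b}\EE_t\ind_{\{\oX_t\in\dd v,\,Y_t\in\dd y\}}\dd t\Big]\Lambda(y-a-\dd h).
\end{equation}
Taking $b=\infty$ and using Lemma~\ref{L5} on both sides identifies the part of $N_a$ on $\{h>0\}$.

We claim that $Y_{\tau-}=a$ a.s.\ on $\{Y_\tau=a\}$. On this event $X$ goes below $X_\tau$ immediately after $\tau$. If the event has positive probability, then $0$ is regular for $(-\infty,0)$. In that case $\uX_\eta$ has no atoms: by \eqref{qlc} for $-X$ and regularity, once $\uX$ reaches a given level it passes strictly below it at once. By \eqref{Vdual}, $V_a$ has no atoms either. Since $\Lambda$ has only countably many atoms, the compensation formula shows that $Y$ a.s.\ does not jump onto $a$ during $[0,\tau]$. This proves the claim. With \eqref{mass} and the mirror argument, we obtain \eqref{N}.

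\smallskip
\emph{Step (3): the limits.}
Fix $x>0$ and put $t_0=0$, $t_{n+1}=\inf\{t>t_n:X_t<X_{t_n}-x\}$. At each finite $t_n$ the process is at its infimum. Hence
$$\wh Y_t-x\le X_t-X_{t_n}\le\wh Y_t\qquad\text{for }t_n\le t<t_{n+1}.$$
Let $\tau^x$ be the first time at which the middle term, with the current $n$, exceeds $a$. Then $\wh\tau_a\le\tau^x\le\wh\tau_{a+x}$, so $\tau^x\to\wh\tau_a$ as $x\downarrow0$. The strong Markov property gives
$$\E[\e^{-qt_n};t_n<\tau^x]=\phi_-(x,a)^n,\qquad \E\e^{-q\tau^x}=\frac{\phi_+(x,a)}{1-\phi_-(x,a)}.$$
This proves \eqref{k} for $\wh k$. The same argument for $-X$ proves it for $k$.

Let $\nu$ be the index with $t_\nu\le\eta<t_{\nu+1}$. Then $\P(\nu=n\mid\mathcal F_{t_n})=\e^{-t_n}(1-\phi^{(1)}_-(x,\infty))$. Summing over $n$ gives
\begin{equation}\label{ratio}
\E\big[\e^{(1-q)t_\nu};\ t_\nu<\tau^x\big]=\frac{1-\phi_-^{(1)}(x,\infty)}{1-\phi_-^{(q)}(x,a)}.
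\end{equation}
At or immediately after each $t_n$ with $n\ge1$, the process goes strictly below its earlier infimum. So $t_\nu\le\uG_\eta$ a.s. Also $X_{t_\nu}\le\uX_\eta+x$, while $\uX_s>\uX_\eta$ for $s<\uG_\eta$. Hence $t_\nu\to\uG_\eta$ as $x\downarrow0$.

If $\wh Y\le a$ on $[0,\uG_\eta)$, then $\tau^x\ge\uG_\eta\ge t_\nu$, and $\tau^x\ne t_\nu$ by right-continuity. Otherwise $\wh\tau_a<\uG_\eta$, and $\tau^x<t_\nu$ for small $x$. The integrand in \eqref{ratio} is bounded by $1\vee\e^{(1-q)\uG_\eta}$. This is integrable, because the mirror image of \eqref{split} gives $\wh\mm(\e^{-qG})\wh\nn(\e^{-q\zeta})=1/q$. By dominated convergence, \eqref{ratio} tends to $|\wh U_a^{(q)}|=1/\wh\lambda$. This is the first formula in \eqref{lam}.

\smallskip
\emph{Step (4): the scale measures.}
Fix $x\in[0,a]$. Then $\phi_+(x,a-x)$ is the probability that $X$ leaves $[-x,a-x]$ upwards before $\eta_q$. The interval is left no later than $\sigma$. Before $\sigma$ the range is at most $a$, so at most one end of the interval has been passed. We distinguish three cases, and use \eqref{occ}, \eqref{exit}, their mirror images and \eqref{mass}.
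\begin{itemize}
\item If $\eta_q<\sigma$, the upward exit occurs exactly when $\oX_{\eta_q}>a-x$. This contributes $(1-k)\lambda\wh V_a(a-x,a]$.
\item If $\sigma=\tau_a<\eta_q$, then $\oX$ is constant near $\sigma$, and the exit is upwards exactly when $\oX_\sigma>a-x$. This contributes $k\lambda\wh V_a(a-x,a]$.
\item If $\sigma=\wh\tau_a<\eta_q$, then $\uX$ is constant near $\sigma$, and the exit is upwards exactly when $\uX_\sigma\ge-x$. This contributes $\wh k\wh\lambda V_a[0,x]$.
\end{itemize}
Adding these, and arguing symmetrically for the downward exit, we get
\begin{equation}\label{linear}
\begin{aligned}
\phi_+(x,a-x)&=\lambda\wh V_a(a-x,a]+\wh k\wh\lambda V_a[0,x],\\
\phi_-(x,a-x)&=\wh\lambda V_a(x,a]+k\lambda\wh V_a[0,a-x].
\end{aligned}
\end{equation}
The probabilities of the three cases sum to one, so
$$\lambda|\wh V_a|+\wh k\wh\lambda|V_a|=1=\wh\lambda|V_a|+k\lambda|\wh V_a|.$$
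By \eqref{mass} this says that $\lambda\wh\lambda(1-k\wh k)=q$, which is the second formula in \eqref{lam}. It also turns the second line of \eqref{linear} into
$$1-\phi_-(x,a-x)=\wh\lambda V_a[0,x]+k\lambda\wh V_a(a-x,a].$$
Subtracting $k$ times the first line gives
$$1-\phi_-(x,a-x)-k\phi_+(x,a-x)=(1-k\wh k)\wh\lambda V_a[0,x]=\frac q\lambda V_a[0,x].$$
This and its mirror image are \eqref{V}.

\smallskip
\emph{Step (5): large rallies.}
On $\{R>a\}=\{\wh\tau_a<\tau_a\}$ we have $Y_{\wh\tau_a}=0$. Let $X'=X_{\wh\tau_a+\cdot}-X_{\wh\tau_a}$, and mark its functionals with a prime. Then $\tau=\wh\tau_a+\tau'$ and $\oG_\tau=\wh\tau_a+\oG'_{\tau'}$. On $[\wh\tau_a,\tau)$ we have $X\ge X_{\wh\tau_a}-a\ge\uX_{\wh\tau_a}$. Therefore
$$\uX_{\tau-}=\uX_{\wh\tau_a},\qquad R=\oX_\tau-\uX_{\tau-}=\wh Y_{\wh\tau_a}+\oX'_{\tau'}.$$
By the mirror image of \eqref{exit}, the pair $(-\uX_{\wh\tau_a},\wh Y_{\wh\tau_a}-a)$, weighted by $\e^{-p\wh\tau_a}$, has law $V_a^{(p)}\otimes\wh C_a^{(p)}$ on this event. By Lemma~\ref{L5}(b), the independent process $X'$ contributes $U_a^{(p)}\otimes N_a^{(q)}$. This proves \eqref{large}.

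We have $\uX_\tau=X_\tau$ on $\{R\le a\}$, and $\uX_\tau=\uX_{\tau-}\wedge X_\tau$ in general. Since $X_\tau=v-a-h$, adding \eqref{exit} and \eqref{large} gives \eqref{six}.

Now take $p=q$ and $z=\infty$, and compare \eqref{six} with Lemma~\ref{L5}(b). This gives
$$\LT U_a(\theta)=\LT\wh V_a(\theta)+\e^{-a\theta}\LT V_a(-\theta)\LT\wh C_a(\theta)\,\LT U_a(\theta).$$
The coefficient of $\LT U_a(\theta)$ on the right is at most $\wh k<1$, so the first formula in \eqref{U} follows. When $p=q$ the time $\oG_\tau$ plays no role, and the mirror argument gives the second formula.

\smallskip
\emph{Step (6): small rallies.}
Let $b<a$ and work on $\{\tau_b<\wh\tau_b\}$, where $\wh Y_{\tau_b}=0$. For $\tau_b<t<\wh\tau_b$,
$$X_t\vee X_{t-}\le\uX_{t-}+b<\oX_{\tau_b}.$$
So $\oX$ and $\oG$ are constant on $[\tau_b,\wh\tau_b)$. Let $X'$ now be the process restarted at $\tau_b$. On this interval,
$$\wh Y_t=\wh Y'_{t-\tau_b},\qquad \overline Y_t=Y_{\tau_b}-\uX'_{t-\tau_b},\qquad Y_t=\overline Y_t-\wh Y_t.$$
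Apply \eqref{exit} at level $b$ to $X$, and the mirror image of Lemma~\ref{L5}(a) to $X'$. This gives
\begin{multline}\label{occ2}
\E\Big[\int_{\tau_b}^{\wh\tau_b}\EE_t\ind_{\{\oX_t\in\dd v,\,\overline Y_t\in\dd z,\,\wh Y_t\in\dd w\}}\dd t;\ \tau_b<\wh\tau_b\Big]\\
=\wh V_b^{(p)}(\dd v)\wh M_b^{(q)}(\dd z)\wh V_b^{(q)}(\dd w).
\end{multline}
The part $z\le a$ corresponds to times before $\tau$. Adding to it \eqref{occ} at level $b$, we see that the expectation on the right of \eqref{comp} is $\wh V_b^{(p)}(\dd v)V_{a,b}^{(q)}(\dd y)$. This proves \eqref{small} for $h>0$.

The part $z>a$ of \eqref{occ2} corresponds to times in $(\tau,\wh\tau_b)$. On $\{\tau<\wh\tau_b\}$ we have $\wh Y_\tau=0$, and $\E\int_0^{\wh\tau_b}\e^{-qt}\dd t=|\wh V_b^{(q)}|/\wh\lambda(b,q)$. The strong Markov property at $\tau$ therefore yields
$$\E\big[\EE_\tau;\ \tau<\wh\tau_b,\ \oX_\tau\in\dd v\big]=\wh V_b^{(p)}(\dd v)\,\wh\lambda(b,q)\wh M_b^{(q)}(a,\infty).$$
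The mass not accounted for by $h>0$ lies on $\{Y_\tau=a\}$, where $Y_{\tau-}=a$ by Step (2). This proves \eqref{small} and completes the proof. \qed

\subsection{Proof of Theorem~\ref{T2}}
\emph{Step (1): the factorisation.}
The variable $R'$ is a function of $\omega_\tau^+$. For a constant level $a$ and $b<a$, \eqref{RR} gives $\{R\le b\}=\{r(\omega_\tau^-)\le b,\ R'\le b\}$. Comparing Lemma~\ref{L5}(b) with \eqref{small}, we find
$$\nn_a\big(\e^{-q\zeta};\ R'\le b,\ \eps(\zeta-)\in\dd y,\ \eps(\zeta)-a\in\dd h\big)=N_{a,b}^{(q)}(\dd y,\dd h).$$
This also holds for $b\ge a$, because $R'\le a$. Next, $X_s\ge-z$ is equivalent to $Y_s\le z+\oX_s$, so $A_\xi\cap\{I\ge-z\}=A_{\xi_z}$. The identity in the theorem now follows from Lemma~\ref{L5}(b). It remains to prove \eqref{series} for an arbitrary boundary.

\smallskip
\emph{Step (2): a renewal equation.}
All measures are taken at rate $p$. Put $U=\mm(\e^{-pG};S\in\cdot)$. By \eqref{split} there is a constant $c\in(0,\infty)$ such that $\oX_{\eta_p}$ has law $cU$, and has law $cU_\xi$ on the event $\{\omega^-_{\eta_p}\in A_\xi\}$. This event fails exactly when $\tau_\xi<\oG_{\eta_p}$. That means, up to a null set, that $X$ regains the level $\oX_{\tau_\xi}$ between $\tau_\xi$ and $\eta_p$. By \eqref{qlc}, $X$ is at its supremum at this recovery time. Put
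$$Q_b(\dd w)=\int C_b(\dd h)\,\E\big[\e^{-pT^*_{b+h}};\ X_{T^*_{b+h}}-b-h\in\dd w\big].$$
Lemma~\ref{L5}(b) and the strong Markov property, at $\tau_\xi$ and then at the recovery time, give
$$U=U_\xi+\int U_\xi(\dd v)\,\delta_v*Q_{\xi(v)}*U.$$
Take Laplace transforms and divide by $\LT U$:
\begin{equation}\label{renew}
\int U_\xi(\dd v)\,\e^{-\theta v}\Big(\frac1{\LT U(\theta)}+\LT Q_{\xi(v)}(\theta)\Big)=1.
\end{equation}
For constant $\xi=b$ this says that $1/\LT U_b=1/\LT U+\LT Q_b$. Hence $D_{a,b}=Q_a-Q_b$. For $a\le\inf\xi$, the bracket in \eqref{renew} is thus $1/\LT U_a-\LT D_{a,\xi(v)}$, and \eqref{renew} becomes
\begin{equation}\label{fix}
U_\xi=U_a+\int U_\xi(\dd v)\,\delta_v*D_{a,\xi(v)}*U_a.
\end{equation}

\emph{Step (3): positivity and convergence.}
Let $a\le b$. By Lemma~\ref{L5}(b), $|U_a|Q_a$ is the discounted law of the increment of $\oX$ at the recovery time after $\tau_a$. Apply the same lemma at level $b$ with $F=\e^{-pG}\ind_{A_a}$. It shows that $|U_a|Q_b$ is the corresponding law for $\tau_b$, restricted to $\{\omega^-_{\tau_b}\in A_a\}$. On this event $\oG_{\tau_b}\le\tau_a\le\tau_b$, so the two recovery times and the two increments coincide. Hence $Q_b\le Q_a$, and $D_{a,b}$ is positive. By \eqref{mass},
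$$|D_{a,b}|\,|U_a|\le|C_a|\,|U_a|=k(a,p)<1.$$
The integral operator in \eqref{fix} therefore multiplies masses by at most $k(a,p)$. Since $U_\xi\le U$ is finite, iterating \eqref{fix} gives \eqref{series} and the bound on $|\mu_n|$. \qed

\end{document}
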